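\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\imt}[1]{\mathrm{Im}(T^{#1})}

\title{Flip-sort and skew pairs: a short proof of the bandwidth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flip-sort repeatedly reverses all the maximal decreasing blocks of a permutation.
Asinowski, Banderier, and Hackl proved that, after $m\le n-1$ iterations on a permutation of size $n$, every entry is within distance $n-1-m$ of its final position. This refines Ungar's theorem that $n-1$ iterations always suffice.
We prove their theorem in a few lines by reading the process backwards: a complete bipartite family of inversions gains one entry at each step back in time.
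We also give short proofs that the bound is tight and of their description of the permutations obtained after $n-2$ iterations.

\medskip
\noindent\textbf{Keywords:} permutation, pop-stack sorting, inversion, bandwidth, skew sum
\end{abstract}

\section{Introduction and definitions}

\subsection{Flips and pop-stacks}

A pop-stack, introduced by Avis and Newborn~\cite{AN}, is a stack which must release its whole content whenever it releases anything. Sending a permutation through it again and again gives a sorting procedure, called \emph{flip-sort} in~\cite{ABH}. This article is about how close to sorted a permutation must be after a given number of passes.

We keep the notation of~\cite{ABH}. A permutation of size $n$ is a word $\pi=a_1a_2\ldots a_n$ in which each of $1,\ldots,n$ occurs once, and $\id=12\ldots n$. For $1\le i<n$, the \emph{gap} $i$ lies between the positions $i$ and $i+1$. It is a \emph{descent} if $a_i>a_{i+1}$, and an \emph{ascent} otherwise. Cutting $\pi$ at its ascents gives decreasing blocks, its \emph{falls}. The \emph{flip} $T$ reverses every fall in place, and $\imt{m}$ is the image of its $m$th iterate. For instance, with bars between the falls,
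\begin{equation}\label{eq:example}
4|51|32\ \mapsto\ 41|52|3\ \mapsto\ 1|42|53\ \mapsto\ 1|2|43|5\ \mapsto\ \id .
\end{equation}
The \emph{bandwidth} of $\pi$ is $\di(\pi)=\max_i|a_i-i|$.

\subsection{Earlier work}

The following results are the closest to ours.
\begin{itemize}
\item Ungar~\cite{Ungar} proved that $T^{n-1}(\pi)=\id$ for every $\pi$, as conjectured by Goodman and Pollack~\cite{GP}.
\item Asinowski, Banderier, and Hackl~\cite[Sec.~4.2]{ABH} extended his argument to obtain their main result, the tight bound $\di(T^m(\pi))\le n-1-m$.
\item Albert and Vatter~\cite{AV} gave a streamlined proof of Ungar's theorem, modelled on Knuth's zero-one principle.
\item Defant~\cite{Defant} extended Ungar's theorem to Coxeter groups, and to a class of operators which he calls compulsive.
\end{itemize}
The proofs in~\cite{Ungar,ABH,AV} follow a common plan. One chooses a threshold and replaces the permutation by a binary word. One then orders the binary words and proves a monotonicity property, so that a single starting word is the worst at all times. Finally, one works out the evolution of that word. Defant's argument similarly passes to parabolic quotients and follows their longest elements.

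\subsection{Summary of the results}

In Section~\ref{sec:width}, we prove the \textbf{bandwidth theorem} without any of these three steps. They are replaced by Proposition~\ref{prop:grow}, a statement about one flip of one permutation, whose proof consists of picking one entry. To our knowledge, this argument is new. We then check that the bound is \textbf{tight} in the strong sense of~\cite{ABH}.

Section~\ref{sec:last} is a further application of the same idea. It recovers the \textbf{description of $\imt{n-2}$} from~\cite[Sec.~4.3]{ABH}. None of our proofs relies on an outside result.

\section{The bandwidth after $m$ flips}\label{sec:width}

\subsection{Inversions and skew pairs}

An \emph{inversion} of a permutation is a pair of \emph{values} $(a,b)$ such that $a>b$ and $a$ stands to the left of $b$.

\begin{definition}[Skew pair]
A \emph{skew pair} of a permutation is a pair $(A,B)$ of nonempty sets of values such that every $(a,b)\in A\times B$ is an inversion. Its \emph{size} is $|A|+|B|$.
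\end{definition}

Thus, in the diagram of the permutation, all of $A$ lies above and to the left of all of $B$. The two sets are disjoint, so the size is at most $n$.

\subsection{The upper bound: reading flip-sort backwards}

\begin{theorem}[Asinowski, Banderier, and Hackl]\label{thm:width}
Let $\pi$ be a permutation of size $n$, and let $0\le m\le n-1$. Then $\di(T^m(\pi))\le n-1-m$.
\end{theorem}

The case $m=n-1$ is Ungar's theorem. We need one proposition.

\begin{proposition}\label{prop:grow}
If $T(\pi)$ has a skew pair of size $s$, then $\pi$ has a skew pair of size $s+1$.
\end{proposition}

\begin{proof}
The flip sorts each fall in place, so two entries forming an inversion of $T(\pi)$ come from different falls of $\pi$. Hence
\begin{equation}\label{eq:star}
\text{every inversion of $T(\pi)$ is an inversion of $\pi$ whose entries are not adjacent in $\pi$.}
\end{equation}
Let $(A,B)$ be a skew pair of $T(\pi)$. By~\eqref{eq:star}, it is a skew pair of $\pi$, and in $\pi$ some entry $x$ stands strictly between the rightmost entry of $A$ and the leftmost entry of $B$. If $x>\max B$, add $x$ to $A$. Otherwise $x<\max B<\min A$, and we add $x$ to $B$.
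\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Suppose that the value $j$ stands in position $i$ of $T^m(\pi)$, with $d=|i-j|>0$. There are $j-1$ entries smaller than $j$, and $i-1$ entries to its left. So if $j>i$, at least $d$ smaller entries stand to its right, and if $j<i$, at least $d$ larger entries stand to its left. In both cases $T^m(\pi)$ has a skew pair of size $d+1$. Applying Proposition~\ref{prop:grow} $m$ times gives a skew pair of $\pi$ of size $d+1+m$. Therefore $d+1+m\le n$.
\end{proof}

\noindent\textit{Example.} We read~\eqref{eq:example} backwards from the inversion $(4,3)$, with $A$ overlined and $B$ underlined. The entries $2$, $5$, and $1$ are added in turn:
\[
1\,2\,\overline{4}\,\underline{3}\,5
\quad\longleftarrow\quad
1\,\overline{4}\,\underline{2}\,5\,\underline{3}
\quad\longleftarrow\quad
\overline{4}\,1\,\overline{5}\,\underline{2}\,\underline{3}
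\quad\longleftarrow\quad
\overline{4}\,\overline{5}\,\underline{1}\,\underline{3}\,\underline{2}.
\]

\noindent\textbf{Remark.} We used nothing about $T$ except~\eqref{eq:star}, which for permutations is exactly Defant's definition of a compulsive map~\cite{Defant}. So Theorem~\ref{thm:width} holds for any composition of $m$ compulsive maps, equal or not. With $m=n-1$, this recovers his bound on their orbits in the symmetric group.

\medskip
\noindent\textbf{Remark.} The proof shows that
\begin{equation}\label{eq:size}
\text{every skew pair of $T^m(\pi)$ has size at most $n-m$.}
\end{equation}
This inequality is implicit in the earlier proofs. Among the entries $\le k$ of $T^m(\pi)$, let the $j$th from the left have position $p>j$. The entries $>k$ before it and the entries $\le k$ from it onwards form a skew pair of size $(p-j)+(k-j+1)$. For this pair, \eqref{eq:size} reads $p\le n-k+2j-m-1$, which is the estimate obtained in~\cite{ABH} by comparison with the worst binary word. Our contribution is the direct route to it through Proposition~\ref{prop:grow}.

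\subsection{Tightness: every cell of the band is reached}

The permutation $23\ldots n1$ gives equality in Theorem~\ref{thm:width} for every $m$, since each flip moves its entry $1$ one step to the left. More is proved in~\cite[Sec.~4.2]{ABH}. For completeness we verify the stronger statement, using the same examples.

\begin{proposition}[Asinowski, Banderier, and Hackl]
Let $0\le m\le n-1$ and $1\le i,j\le n$, with $|i-j|\le n-1-m$. For some $\rho=(k+1)\ldots n\,1\ldots k$, where $1\le k\le n$, the value $j$ stands in position $i$ of $T^m(\rho)$.
\end{proposition}

\begin{proof}
If $i=j$, take $\rho=\id$. Rotating diagrams by a half-turn commutes with $T$ and preserves this family of permutations, so we may assume that $d=i-j>0$. Put $r=d+\max(0,m-j+1)$ and $k=n-r$. Then $r+j=\max(i,d+m+1)\le n$, so $j\le k$.

By~\eqref{eq:star}, the entries $\le k$ stay in increasing order, and so do the entries $>k$. A flip therefore just exchanges each entry $\le k$ with its left neighbour, whenever that neighbour is $>k$. For $1\le v\le k$, let $c_v(t)$ count the entries $>k$ to the left of $v$ in $T^t(\rho)$, and put $c_0(t)=0$. Then $c_v$ starts at $r$, drops by one if $c_v(t)>c_{v-1}(t)$, and is otherwise unchanged. By induction on $t$,
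\[
c_v(t)=\min\bigl(r,\ \max(0,\ r+v-1-t)\bigr)\qquad(1\le v\le k).
\]
Hence $j$ has position $j+c_j(m)=j+d=i$ in $T^m(\rho)$.
\end{proof}

\section{One flip before the end: the set $\imt{n-2}$}\label{sec:last}

Following~\cite{ABH}, we call $\tau$ \emph{thin} if $\di(\tau)\le1$. A thin permutation arises from $\id$ by exchanging some disjoint pairs $k,k+1$, and these $k$ are its descents. The parity condition below is stated in~\cite{ABH} in an equivalent form: every maximal increasing block, other than the first and the last, has even length.

\begin{theorem}[Asinowski, Banderier, and Hackl]
A permutation $\tau$ of size $n\ge2$ lies in $\imt{n-2}$ if and only if it is thin and all its descents have the same parity.
\end{theorem}

\begin{proof}
[\textit{First part: the conditions are necessary.}]
Write $\pi_t=T^t(\pi)$ and let $\tau=\pi_{n-2}$, which is thin by Theorem~\ref{thm:width}. Since a flip sorts each fall, no gap is a descent of both $\pi_t$ and $\pi_{t+1}$.

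Call a skew pair $(A,B)$ of $\pi_t$ \emph{full} if its size is $n-t$. In a full pair, the rightmost entry of $A$ is adjacent to the leftmost entry of $B$. Indeed, an entry between them could be added as in Proposition~\ref{prop:grow}, contradicting~\eqref{eq:size}. The gap between these two entries is a descent, which we call the \emph{seam}.

\smallskip
\noindent\textbf{Claim.} \textit{For $t\ge1$, a full pair $(A,B)$ of $\pi_t$ with seam $i$ extends to a full pair of $\pi_{t-1}$ with seam $i-1$ or $i+1$.}

\smallskip
The gap $i$ is a descent of $\pi_t$, hence an ascent of $\pi_{t-1}$, and no entry crosses it during this flip. So in $\pi_{t-1}$ too, $A$ lies to its left and $B$ to its right. As it is an ascent, the entry of $\pi_{t-1}$ in position $i$ is not in $A$, or the entry in position $i+1$ is not in $B$. Such an entry $x$ lies between $A$ and $B$, and adding it gives a full pair of $\pi_{t-1}$. The new seam is a gap next to $x$, and it is not the ascent $i$. This proves the claim.

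\smallskip
Let $k$ be a descent of $\tau$. Starting from the full pair $(\{k+1\},\{k\})$, the claim gives descents $p_k(t)$ of $\pi_t$, for $0\le t\le n-2$, with $p_k(n-2)=k$ and $p_k(t+1)=p_k(t)\pm1$. At time $0$ the pair contains all $n$ values, with $k+1\in A$ and $k\in B$. Thus $A=\{k+1,\ldots,n\}$ and $p_k(0)=n-k$.

Suppose that $\tau$ has descents $k<\ell$ of different parities. The difference $p_k(t)-p_\ell(t)$ is always odd, changes by at most $2$ at each step, and goes from $\ell-k$ to $k-\ell$. So it equals $1$ at some time $t$ and $-1$ at time $t+1$. Then $p_k(t+1)=p_k(t)-1=p_\ell(t)$ is a descent of both $\pi_t$ and $\pi_{t+1}$, a contradiction.

\medskip
[\textit{Second part: the conditions are sufficient.}]
We use the classical odd-even transposition network~\cite[Sec.~5.3.4]{Knuth}, whose Coxeter-theoretic counterpart also appears in~\cite{Defant}. Let $\tau$ be thin, with all descents congruent to $\varepsilon$ modulo $2$. For $1\le j\le n$, let \emph{round $j$} exchange the two entries at every gap $i\equiv\varepsilon+j-1\pmod 2$.

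During these rounds, each entry travels at unit speed to one end of the word, rests for one round, and travels back. An entry starting in position $p$ thus ends in position $n+1-p$. The word is reversed by a total of $\binom n2$ exchanges, so any two entries are exchanged exactly once.

Let $\sigma_0$ be the result of applying round $1$ to $\tau$, and let $\sigma_j$ be the result of applying round $j$ to $\sigma_{j-1}$. Then $\sigma_1=\tau$. By the choice of $\varepsilon$, the permutation $\sigma_0$ differs from $\id$ only by exchanges at some gaps of round $1$. Hence each of its inversions is a pair exchanged in round $1$, and every later exchange turns an ascent into a descent. For $2\le j\le n-1$, the gaps of round $j$ are therefore descents of $\sigma_j$, while the other gaps, those of round $j+1$, are ascents. So $T(\sigma_j)=\sigma_{j-1}$, and $T^{n-2}(\sigma_{n-1})=\tau$.
\end{proof}

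\section{Conclusion}

The bandwidth theorem, and Ungar's theorem with it, follow from one fact: the largest size of a skew pair decreases at each flip, until no skew pair is left. This also gives a bound for each individual input. If $\pi\ne\id$ and its largest skew pair has size $s$, then $T^{s-1}(\pi)=\id$, since a remaining inversion would grow into a skew pair of $\pi$ of size $s+1$. In particular, a permutation of size $n\ge2$ that needs $n-1$ flips is a skew sum, as shown in~\cite[Sec.~4.4]{ABH}.

There is no matching lower bound in terms of $s$: the decreasing permutation has $s=n$ and is sorted by one flip. Further ideas are thus needed for Defant's conjecture that a random permutation requires $(1-o(1))n$ flips, towards which Lichev~\cite{Lichev} proved a lower bound of $0.503\,n$.

\end{document}
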